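\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
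\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title[Affine coordinates and Manin's conjecture]{Affine coordinates and Manin's conjecture for a quartic del Pezzo surface over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frei and Pieropan established Manin's conjecture for the split quartic del Pezzo surface of type $\mathbf A_3+\mathbf A_1$ over every number field, using twisted universal torsors and o-minimal structures. We give a short elementary proof, which also improves the error term to $O(B(\log B)^4)$. We count in two affine coordinates and sort the points by a pair of ideals. No fundamental domain for the units is needed, and the lattice points are counted by comparing a star-shaped region with its dilates.
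\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $K$ of degree $d$. The equations
\begin{equation}\label{eq:S}
  x_0x_3-x_2x_4=x_0x_1+x_1x_3+x_2^2=0
\end{equation}
cut out a quartic del Pezzo surface $S\subseteq\PP^4_K$ with singularities of type $\mathbf A_3+\mathbf A_1$. Removing the lines from $S$ leaves an open subset $U$, whose rational points we count by
\begin{equation*}
  N_{U,H}(B):=|\{\mathbf x\in U(K)\mid H(\mathbf x)\le B\}|,\qquad
  H(\mathbf x):=\prod_v\max_{0\le i\le 4}|x_i|_v.
\end{equation*}
Here $v$ runs over the places of $K$, and $|\cdot|_v=|N_{K_v|\QQ_w}(\cdot)|_w$ if $v$ lies over the place $w$ of $\QQ$. Manin's conjecture \cite{FMT}, in the form given by Peyre \cite{Peyre}, is the assertion that $N_{U,H}(B)\sim c_{S,H}B(\log B)^5$ with a prescribed constant. We prove it in the following form.

\begin{theorem}\label{thm:main}
For every number field $K$ and all $B\ge3$,
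\begin{equation*}
  N_{U,H}(B)=c_{S,H}B(\log B)^5+O(B(\log B)^4),
\end{equation*}
where the implied constant depends only on $K$. The constant $c_{S,H}>0$ is given by \eqref{eq:c}, and it is the one predicted in \cite[Formule empirique 5.1]{Peyre}.
\end{theorem}

With the error term $O_\epsilon(B(\log B)^{5-1/d+\epsilon})$, this is the main theorem of Frei and Pieropan \cite[Theorem 1.1]{FP}. Since $4\le 5-1/d$, Theorem \ref{thm:main} contains their result. The case $K=\QQ$ is due to Derenthal \cite{D09}, and the imaginary quadratic case to Derenthal and Frei \cite{DF}. Derenthal and Pieropan \cite{DP} treated the nonsplit forms of $S$.

All these proofs pass to torsors. In \cite{FP}, rational points are lifted to integral points on twists of a model of the universal torsor. These are counted in a fundamental domain for an action of the units, by means of Wilkie's theorem and the lattice point theorem of Barroero and Widmer for o-minimal structures. In their work on integral points on $S$, Bernert, Derenthal, Ortmann and Wilsch \cite{BDOW} observe that truncating some torsor variables would shorten several estimates in \cite{FP}. Their approach retains the torsors, the fundamental domain and o-minimality.

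A second line of work uses that $S$ is an equivariant compactification of $\GG_a\rtimes\GG_m$, as shown by Derenthal and Loughran \cite{DL}. Tanimoto and Tschinkel \cite{TT} and Wang \cite{Wang} studied such compactifications over $\QQ$ by harmonic analysis. A recent preprint of Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem 1]{TTT} gives the asymptotic formula, without an error term, for smooth equivariant compactifications of solvable groups with strict normal crossings boundary over any number field.

Our proof of the asymptotic formula uses none of these results. Beyond basic algebraic number theory, it needs only Minkowski's convex body theorem and the classical count of ideals of bounded norm.

\subsection{Parameterization}
We identify $U(K)$ with the set of pairs $(t,x)\in K^\times\times K$. This is a bijection, so there is no group action to divide out. In Section \ref{sec:param} we attach to $(t,x)$ a pair $(\fm,\fn)$ of fractional ideals, its \emph{type}, which determines the finite part of the height. There are no coprimality conditions between $\fm$ and $\fn$.

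Working on the open orbit and stratifying it at each prime is the usual viewpoint for equivariant compactifications; see \cite{CLT,TT,TTT}. The type is also a remnant of the torsor: in the notation of \cite{FP}, one has $\fm=\fa_3\fa_4\fa_5\fa_6$ and $\fn=\fa_1\fa_2\fa_6\fa_4^{-1}\fa_5^{-2}$. We do not use this, but it explains the numbering of the ideals in Section \ref{sec:sums}.

\subsection{Counting lattice points}
The points of a given type are counted in a region $\cR(T)$ where the archimedean part of the height is at most $T$. This region has volume $O(T^{3/4})$, and the main contribution comes from small $T$. So we are essentially counting the points of a fine grid in a fixed region.

As in \cite[\S7]{FP}, one must first discard cusps caused by small conjugates. Here a single integral estimate does this (Section \ref{sec:small}). Away from the cusps, a small translation can be compensated by a small dilation, so Gauss's method of attaching a cell to each lattice point applies without any study of the boundary (Section \ref{sec:count}). This is an instance of the well-roundedness argument of \cite{EM}. After the M\"obius inversions in Section \ref{sec:moebius}, we sum over the types in Section \ref{sec:sums}. There we use the standard device of splitting off zeta factors from an Euler product, as in \cite{CLT,TTT}.

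\subsection{Description of the leading constant}
Let
\begin{equation*}
  \rho_K:=\frac{2^{r_1}(2\pi)^{r_2}R_Kh_K}{|\mu_K|\,|\Delta_K|^{1/2}}
\end{equation*}
be the residue of $\zeta_K$ at $1$, written in terms of the signature, regulator, class number, roots of unity and discriminant of $K$. Then, as in \cite{FP},
\begin{equation}\label{eq:c}
  c_{S,H}=\frac1{8640}\cdot\frac{\rho_K^6}{|\Delta_K|}\prod_v\omega_v.
\end{equation}
The factor at a prime ideal $\p$ of norm $q$ is
\begin{equation*}
  \omega_\p:=\Big(1-\frac1q\Big)^6\Big(1+\frac6q+\frac1{q^2}\Big).
\end{equation*}
At a real (resp.\ complex) place, $\omega_v$ is $3/2$ (resp.\ $12/\pi$) times the ordinary Lebesgue measure of the set of $(y_0,y_1,y_2)\in K_v^3$ with
\begin{equation}\label{eq:Nv}
  \max\{|y_0y_1y_2|_v,|y_1^3|_v,|y_1^2y_2|_v,|y_1y_2(y_0+y_2)|_v,|y_0y_2(y_0+y_2)|_v\}\le1.
\end{equation}
The comparison with Peyre's constant is made in Section \ref{sec:constant}.

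\subsection{More notation}
Implied constants depend at most on $K$. Ideals and fractional ideals are nonzero, $\N$ is their norm, and $\mu$ is the M\"obius function on ideals of $\OO_K$. Whenever a prime ideal $\p$ is in play, we write $q:=\N\p$, and $\OO_\p$ is the valuation ring of $K_\p$. We put
\begin{equation*}
  \|x\|_v:=\max\{1,|x|_v\}\quad(x\in K_v),\qquad
  \langle y\rangle:=\max\{y,1/y\}\quad(y\ge0),
\end{equation*}
with $\langle0\rangle=\infty$. Indicator functions are denoted by $\one$.

We give $K_v$ the Lebesgue measure if $v$ is real, twice the Lebesgue measure if $v$ is complex, and the Haar measure with $\vol(\OO_\p)=1$ if $v=\p$. A fractional ideal $\fc$ is then a lattice of covolume $|\Delta_K|^{1/2}\N\fc$ in $K_\infty:=\prod_{v\mid\infty}K_v\cong\RR^d$. Distances in $K_\infty$ are Euclidean, and $N(t):=\prod_{v\mid\infty}|t_v|_v$ for $t\in K_\infty$. The count of ideals that we need is \cite[Chapter VI, \S3]{Lang}
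\begin{equation}\label{eq:ideals}
  |\{\fa\subseteq\OO_K\mid\N\fa\le Z\}|=\rho_KZ+O(Z^{1-1/d})\qquad(Z\ge1).
\end{equation}

\section{Parameterization of rational points on $S$}\label{sec:param}

For $(t,x)\in K_v^2$, let
\begin{equation*}
  f_v(t,x):=|t|_v\,\|x\|_v\,\|x+t\|_v,\qquad H_v(t,x):=\max\{1,f_v(t,x)\}.
\end{equation*}

\begin{lemma}\label{lem:coordinates}
We have $U=S\cap\{x_2\ne0\}$, and
\begin{equation}\label{eq:param}
  (t,x)\mapsto(-xt:-1:t:t(x+t):-xt(x+t))
\end{equation}
is an isomorphism from $\GG_m\times\mathbb A^1$ to $U$. The image of $(t,x)\in K^\times\times K$ has height $\prod_vH_v(t,x)$.
\end{lemma}

\begin{proof}
If $x_2=0$, then \eqref{eq:S} says that two of $x_0,x_1,x_3$ vanish, which gives three lines. On the chart $x_2=1$, the equations read
\begin{equation}\label{eq:chart}
  x_4=x_0x_3,\qquad x_1(x_0+x_3)=-1.
\end{equation}
This chart contains no line. Indeed, if the $x_i$ are polynomials of degree at most one in a parameter, then the second equation makes $x_1$ and $x_0+x_3$ constant, and the first then makes $x_0,x_3,x_4$ constant. By \eqref{eq:chart}, the functions $t=x_0+x_3$ and $x=-x_0$ identify the chart with $\GG_m\times\mathbb A^1$, with inverse \eqref{eq:param}. The largest $v$-adic absolute value of the five coordinates in \eqref{eq:param} is $H_v(t,x)$.
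\end{proof}

\begin{defin}
The \emph{local type} of $(t,x)\in K_\p^\times\times K_\p$ is the pair $(m,n)$ given by
\begin{equation*}
  q^m=\min\{\|x\|_\p,\|x+t\|_\p\},\qquad q^n=\max\{|t|_\p,q^{-2m}\}.
\end{equation*}
It lies in $\Gamma:=\{(m,n)\in\ZZ^2\mid m\ge0,\ n\ge-2m\}$. For $(m,n)\in\Gamma$, we put
\begin{equation*}
  e(m,n):=m+n+\max\{m,n\}\ge0.
\end{equation*}
\end{defin}

To describe the points of a given local type, define for $j\ge0$
\begin{equation*}
  D_j(t):=\p^{-j}\OO_\p\cup(-t+\p^{-j}\OO_\p),\qquad
  \nu(j,n):=\begin{cases}1&\text{if }n\le j,\\2&\text{if }n>j,\end{cases}
\end{equation*}
and let $D_{-1}(t):=\emptyset$ and $\nu(-1,n):=0$.

\begin{lemma}\label{lem:local}
Let $(m,n)\in\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item The pair $(t,x)$ has local type $(m,n)$ if and only if $x\in D_m(t)\smallsetminus D_{m-1}(t)$ and
\begin{equation}\label{eq:tcond}
  |t|_\p\le q^n,\quad\text{with equality if }n>-2m.
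\end{equation}
\item If \eqref{eq:tcond} holds, then $D_j(t)$ consists of exactly $\nu(j,n)$ cosets of $\p^{-j}\OO_\p$.
\item The pairs of local type $(m,n)$ satisfy $H_\p(t,x)=q^{e(m,n)}$, and they form a set of measure
\begin{equation}\label{eq:theta}
  \theta_\p(m,n):=q^{m+n}\Big(1-\frac{\one_{n>-2m}}q\Big)\Big(\nu(m,n)-\frac{\nu(m-1,n)}q\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates the definition. For $j\ge0$, the two cosets in $D_j(t)$ are distinct exactly when $|t|_\p>q^j$. Under \eqref{eq:tcond}, this is equivalent to $n>j$, because $j\ge-2m$. This proves (ii), and \eqref{eq:theta} follows from (i) and (ii).

By the ultrametric inequality, $\max\{\|x\|_\p,\|x+t\|_\p\}=\max\{q^m,|t|_\p\}$. Hence
\begin{equation*}
  f_\p(t,x)=q^m|t|_\p\max\{q^m,|t|_\p\}.
\end{equation*}
If $|t|_\p=q^n$, this equals $q^{e(m,n)}\ge1$. Otherwise $n=-2m$, and $f_\p(t,x)<1=q^{e(m,n)}$.
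\end{proof}

A \emph{type} is a pair $\tau=(\fm,\fn)$ of fractional ideals $\fm=\prod_\p\p^{m_\p}$ and $\fn=\prod_\p\p^{n_\p}$ with $(m_\p,n_\p)\in\Gamma$ for all $\p$. Equivalently, $\fm$ and $\fm^2\fn$ are integral. We write
\begin{equation*}
  M(\tau):=\prod_\p q^{e(m_\p,n_\p)},\qquad\theta(\tau):=\prod_\p\theta_\p(m_\p,n_\p).
\end{equation*}
A pair $(t,x)\in K^\times\times K$ has local type $(0,0)$ at almost all primes, so its local types define a type. Let $H_\infty:=\prod_{v\mid\infty}H_v\ge1$ and
\begin{equation*}
  \cR(T):=\{(t,x)\in K_\infty^2\mid H_\infty(t,x)\le T\}.
\end{equation*}
If $N_\tau(T)$ is the number of $(t,x)\in K^\times\times K$ of type $\tau$ in $\cR(T)$, then the two lemmas give
\begin{equation}\label{eq:partition}
  N_{U,H}(B)=\sum_{M(\tau)\le B}N_\tau(B/M(\tau)).
\end{equation}

\section{Small conjugates}\label{sec:small}

We begin with two standard facts. Let $P_\fc$ be the Voronoi cell of a fractional ideal $\fc$, that is, the set of points of $K_\infty$ that are at least as close to $0$ as to any other point of $\fc$. Its translates by $\fc$ cover $K_\infty$ and overlap only in null sets.

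\begin{lemma}\label{lem:gon}
Let $\fc$ be a fractional ideal.
\begin{enumerate}[label=(\roman*)]
\item The cell $P_\fc$ has diameter $\ll\N\fc^{1/d}$.
\item Given $c_v>0$ for $v\mid\infty$, the number of nonzero $t\in\fc$ with $|t|_v\le c_v$ for all $v\mid\infty$ is $\ll\N\fc^{-1}\prod_{v\mid\infty}c_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minkowski's theorem provides a nonzero $\gamma\in\fc$ of length $\ll\N\fc^{1/d}$. Every point of $K_\infty$ is then within distance $O(\N\fc^{1/d})$ of $\gamma\OO_K\subseteq\fc$, which gives (i).

For (ii), let $C:=\N\fc^{-1}\prod_vc_v$. Nonzero elements of $\fc$ satisfy $N(t)\ge\N\fc$, so we may assume $C\ge1$. Fix $w\mid\infty$, and cut the ball $\{|y|_w\le c_w\}\subseteq K_w$ into $O(C)$ pieces, on each of which $|y-y'|_w<2^{-d}c_w/C$. If two of our elements $t,t'$ lie in the same piece at $w$, then $N(t-t')<\N\fc$, so $t=t'$.
\end{proof}

For $t\in K_\infty$, the quantity $\Pi(t):=\prod_{v\mid\infty}\langle|t_v|_v\rangle\ge1$ is large when some component of $t$ is very small or very large.

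\begin{lemma}\label{lem:fibre}
For $t\in K_\infty$ with $N(t)\neq0$,
\begin{equation*}
  \int_{K_\infty}H_\infty(t,x)^{-3/4}\dd x\ll N(t)^{-1}\Pi(t)^{-1/4}.
\end{equation*}
In particular, $H_\infty^{-3/4}$ is integrable on $K_\infty^2$.
\end{lemma}

\begin{proof}
It suffices to treat one place $v$. Let $I:=\int_{K_v}(\|x\|_v\|x+t\|_v)^{-3/4}\dd x$. By Cauchy--Schwarz, $I\le\int\|x\|_v^{-3/2}\dd x\ll1$. Substituting $x=ty$, we also get
\begin{equation*}
  I\le|t|_v^{-1/2}\int_{K_v}|y(y+1)|_v^{-3/4}\dd y\ll|t|_v^{-1/2}.
\end{equation*}
Therefore $\int H_v^{-3/4}\dd x\le|t|_v^{-3/4}I\ll|t|_v^{-1}\langle|t|_v\rangle^{-1/4}$, and this is integrable over $t\in K_v$.
\end{proof}

The sets whose points we count are slightly more general than lattices.

\begin{defin}
Let $\fc$ be a fractional ideal, $\fd$ an integral ideal, and $\xi:K\to K$ any function. The associated \emph{grid} is
\begin{equation*}
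  \Lambda=\Lambda(\fc,\fd,\xi):=\{(t,x)\mid t\in\fc,\ x\in\xi(t)+\fd^{-1}\}.
\end{equation*}
We write $\Lambda^*$ for the subset where $t\ne0$.
\end{defin}

All estimates below are uniform in $\fc$, $\fd$ and $\xi$.

\begin{lemma}\label{lem:cusps}
For $T,Q\ge1$, let $\cR(T;Q)$ be the part of $\cR(T)$ where $\Pi(t)\ge Q$. Then
\begin{equation*}
  \vol\cR(T;Q)\ll T^{3/4}Q^{-1/8},\qquad
  |\Lambda^*\cap\cR(T;Q)|\ll\frac{\N\fd}{\N\fc}\,T^{3/4}Q^{-1/8}.
\end{equation*}
\end{lemma}

\begin{proof}
On $\cR(T;Q)$ we have $1\le T^{3/4}Q^{-1/8}\,\Pi(t)^{1/8}H_\infty(t,x)^{-3/4}$. As $\fd$ is integral, $P_{\fd^{-1}}$ has diameter $O(1)$, so $H_\infty(t,x+y)\ll H_\infty(t,x)$ for $y\in P_{\fd^{-1}}$. Averaging over $y$ gives
\begin{equation*}
  \sum_{x\in\xi(t)+\fd^{-1}}H_\infty(t,x)^{-3/4}\ll\N\fd\int_{K_\infty}H_\infty(t,x)^{-3/4}\dd x.
\end{equation*}
By Lemma \ref{lem:fibre}, it remains to show that
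\begin{equation*}
  \int_{K_\infty}\frac{\dd t}{N(t)\Pi(t)^{1/8}}\ll1,\qquad
  \sum_{0\ne t\in\fc}\frac1{N(t)\Pi(t)^{1/8}}\ll\frac1{\N\fc}.
\end{equation*}
For integers $k_v$, consider the set where $2^{k_v-1}<|t_v|_v\le2^{k_v}$ for all $v\mid\infty$. It has volume $\ll\prod_v2^{k_v}$, and it contains $\ll\N\fc^{-1}\prod_v2^{k_v}$ points of $\fc$ by Lemma \ref{lem:gon}. On this set, $N(t)^{-1}\Pi(t)^{-1/8}\ll\prod_v2^{-k_v-|k_v|/8}$. Summing over the $k_v$ proves both bounds.
\end{proof}

\section{Counting by dilation}\label{sec:count}

From now on, let $\delta:=1/(16d)$ and $V(T):=|\Delta_K|^{-1}\vol\cR(T)$.

\begin{prop}\label{prop:count}
For every grid $\Lambda=\Lambda(\fc,\fd,\xi)$ and all $T\ge1$, we have both
\begin{align}
  \frac{\N\fc}{\N\fd}\,|\Lambda^*\cap\cR(T)|&\ll T^{3/4}\N\fc^{-\delta},\label{eq:coarse}\\
  \frac{\N\fc}{\N\fd}\,|\Lambda^*\cap\cR(T)|&=V(T)+O\big(T^{3/4}(\N\fc^{\delta}+\N\fd^{-\delta})\big).\label{eq:fine}
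\end{align}
\end{prop}

\begin{proof}
On $\Lambda^*$ we have $\Pi(t)\ge N(t)\ge\N\fc$. So \eqref{eq:coarse} follows from Lemma \ref{lem:cusps} with $Q=\max\{1,\N\fc\}$.

For \eqref{eq:fine}, put
\begin{equation*}
  \eta:=\max\{\N\fc,\N\fd^{-1}\}^{1/(2d)},\qquad
  W:=|\Delta_K|\,\frac{\N\fc}{\N\fd}\,|\Lambda^*\cap\cR(T)|.
\end{equation*}
We must show that $W=\vol\cR(T)+O(T^{3/4}\eta^{1/8})$. By Lemma \ref{lem:cusps} with $Q=1$, both $W$ and $\vol\cR(T)$ are $O(T^{3/4})$. We may therefore assume that $\eta$ is smaller than a suitable constant depending on $K$.

Attach to each $z\in\Lambda$ the cell $z+(P_\fc\times P_{\fd^{-1}})$. These cells cover $K_\infty^2$ and overlap in null sets. They have diameter $O(\eta^2)$ by Lemma \ref{lem:gon}, and $W$ is the total volume of the cells attached to $\Lambda^*\cap\cR(T)$.

Call $z=(t,x)\in K_\infty^2$ \emph{good} if $\Pi(t)<1/\eta$. In that case each $t_v$ has distance at least $\eta$ from $0$. Hence, moving a good point by $O(\eta^2)$ multiplies each of the three factors of $f_v$ by $1+O(\eta)$. So there is a real number $\lambda=1+O(\eta)$, with $\lambda\ge1$, such that $f_v(z')\le\lambda f_v(z)$ for all $v\mid\infty$ whenever $z$ is good and $z,z'$ lie in a common cell. On the other hand, the definition of $f_v$ shows that
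\begin{equation}\label{eq:star}
  f_v(\lambda z)\ge\lambda f_v(z)\qquad\text{for all }z.
\end{equation}
Combining these two inequalities, we find for $z,z'$ as before that
\begin{equation}\label{eq:dilate}
  H_\infty(\lambda^{-1}z')\le H_\infty(z),\qquad H_\infty(z')\le H_\infty(\lambda z).
\end{equation}

By the first inequality in \eqref{eq:dilate}, the cell of a good point of $\Lambda^*\cap\cR(T)$ lies in $\lambda\cR(T)$. The remaining points are bounded by Lemma \ref{lem:cusps} with $Q=1/\eta$, so
\begin{equation*}
  W\le\lambda^{2d}\vol\cR(T)+O(T^{3/4}\eta^{1/8}).
\end{equation*}

Conversely, let $z\in\lambda^{-1}\cR(T)$ be good, and let $z'=(t',x')\in\Lambda$ be a point whose cell contains $z$. Then $t'\ne0$ because $\eta$ is small, and $z'\in\cR(T)$ by the second inequality in \eqref{eq:dilate}. Thus the cells attached to $\Lambda^*\cap\cR(T)$ cover the good points of $\lambda^{-1}\cR(T)$. The other points of this set lie in $\cR(T;1/\eta)$, since $\lambda^{-1}\cR(T)\subseteq\cR(T)$ by \eqref{eq:star}. Lemma \ref{lem:cusps} gives
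\begin{equation*}
  W\ge\lambda^{-2d}\vol\cR(T)-O(T^{3/4}\eta^{1/8}).
\end{equation*}
As $\lambda^{\pm2d}=1+O(\eta)$ and $\vol\cR(T)\ll T^{3/4}$, this proves \eqref{eq:fine}.
\end{proof}

\section{M\"obius inversions}\label{sec:moebius}

Our error terms involve the weight $\theta^+(\tau):=\prod_\p\theta^+_\p(m_\p,n_\p)$, where $\theta_\p^+(0,0):=1$ and
\begin{equation*}
  \theta^+_\p(m,n):=\nu(m,n)\,q^{m+n}(1+2q^{-1/2})^2\qquad\text{for }(m,n)\ne(0,0).
\end{equation*}

\begin{lemma}\label{lem:type}
For every type $\tau=(\fm,\fn)$ and all $T\ge1$,
\begin{equation*}
  N_\tau(T)=\one_{\N\fn\ge1}\,\theta(\tau)V(T)+O\big(\theta^+(\tau)\,T^{3/4}(\N\fm^{-\delta}+\langle\N\fn\rangle^{-\delta})\big).
\end{equation*}
\end{lemma}

\begin{proof}
An element $t\in K^\times$ satisfies \eqref{eq:tcond} at all primes if and only if
\begin{equation}\label{eq:tglobal}
  t\in\fn^{-1}\quad\text{and}\quad t\fn+\fm^2\fn=\OO_K.
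\end{equation}
Fix such a $t$. For a divisor $\fd=\prod_\p\p^{j_\p}$ of $\fm$, let $D_\fd(t)$ be the set of $x\in K$ that lie in $D_{j_\p}(t)\subseteq K_\p$ for every $\p$. By Lemma \ref{lem:local}(i), the set of $x$ for which $(t,x)$ has type $\tau$ has the indicator function
\begin{equation*}
  \sum_{\fd\ff=\fm}\mu(\ff)\one_{D_\fd(t)}.
\end{equation*}
The Chinese remainder theorem gives $K/\fd^{-1}\cong\bigoplus_\p K_\p/\p^{-j_\p}\OO_\p$. So, by Lemma \ref{lem:local}(ii), the set $D_\fd(t)$ is a disjoint union of cosets
\begin{equation*}
  \xi_{\fd,i}(t)+\fd^{-1},\qquad1\le i\le\nu_\fd:=\prod_\p\nu(j_\p,n_\p).
\end{equation*}
Their number does not depend on $t$. Put $\xi_{\fd,i}(t):=0$ for all other $t\in K$. A second M\"obius inversion removes the coprimality condition in \eqref{eq:tglobal}, and we obtain
\begin{equation*}
  N_\tau(T)=\sum_{\fd\ff=\fm}\ \sum_{\fe\mid\fm^2\fn}\mu(\fe)\mu(\ff)\sum_{i=1}^{\nu_\fd}|\Lambda(\fe\fn^{-1},\fd,\xi_{\fd,i})^*\cap\cR(T)|.
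\end{equation*}
We apply \eqref{eq:fine} if $\N\fn\ge1$, and \eqref{eq:coarse} otherwise. Since $\delta\le1/2$, each cardinality on the right equals
\begin{equation*}
  \frac{\N(\fm\fn)}{\N(\fe\ff)}\one_{\N\fn\ge1}V(T)
  +O\Big(\frac{\N(\fm\fn)}{\N(\fe\ff)^{1/2}}\,T^{3/4}(\N\fm^{-\delta}+\langle\N\fn\rangle^{-\delta})\Big).
\end{equation*}
The sums over $\fe$ and $\ff$ now factor over the primes. Write $(m,n)=(m_\p,n_\p)$. In the main term, the factor at $\p$ is \eqref{eq:theta}. In the error term, it is
\begin{equation*}
  q^{m+n}\big(1+\one_{n>-2m}\,q^{-1/2}\big)\big(\nu(m,n)+\nu(m-1,n)q^{-1/2}\big)\le\theta_\p^+(m,n).\qedhere
\end{equation*}
\end{proof}

\section{The remaining summations}\label{sec:sums}

To sum Lemma \ref{lem:type} over the types, we evaluate
\begin{equation*}
  A_\vartheta(X,Y):=\sum_{M(\tau)\le X,\ \N\fn\ge Y}\vartheta(\tau)\qquad(X,Y>0)
\end{equation*}
for $\vartheta\in\{\theta,\theta^+\}$. We first treat a model sum. For a tuple $\underline\fa=(\fa_1,\dots,\fa_6)$ of integral ideals, let
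\begin{equation*}
  M_0(\underline\fa):=\N(\fa_1^2\fa_2^2\fa_3^2\fa_4\fa_6^3),\qquad
  L_0(\underline\fa):=\N(\fa_1\fa_2\fa_3^2\fa_4^2\fa_5^2\fa_6^2),
\end{equation*}
and put
\begin{equation*}
  A_0(X,Y):=\sum_{M_0(\underline\fa)\le X,\ M_0(\underline\fa)/L_0(\underline\fa)\ge Y}\frac{M_0(\underline\fa)}{\N(\fa_1\cdots\fa_6)}.
\end{equation*}
In the next two lemmas, $\cL:=1+\log X+|\log Y|$.

\begin{lemma}\label{lem:model}
For $X\ge1$ and $Y>0$,
\begin{equation*}
  A_0(X,Y)=\frac{\rho_K^6}{8640}X(\log X)^5+O(X\cL^4).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:ideals} and partial summation,
\begin{gather}
  \sum_{\N\fa\le Z}\N\fa=\frac{\rho_K}2Z^2+O(Z^{2-1/d}),\qquad
  \sum_{\N\fa\le Z}\N\fa^{1/d-1}\ll Z^{1/d},\label{eq:ps1}\\
  \sum_{\log\N\fa\in I}\frac1{\N\fa}=\rho_K|I|+O(1)\label{eq:ps2}
\end{gather}
for $Z\ge1$ and every bounded interval $I\subseteq[0,\infty)$ of length $|I|$.

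Let $\cP(\ell,y)$ be the polytope of all $u=(u_1,u_2,u_4,u_5,u_6)\in\RR_{\ge0}^5$ with
\begin{equation*}
  2u_1+2u_2+u_4+3u_6\le\ell,\qquad y+u_4+2u_5\le u_1+u_2+u_6.
\end{equation*}
Then $\cP:=\cP(\log X,\log Y)$ lies in $[0,\cL]^5$. Summing over $\fa_3$ by \eqref{eq:ps1}, we get
\begin{equation*}
  A_0(X,Y)=\sum_{(\log\N\fa_i)_{i\ne3}\in\cP}\frac{X}{\N(\fa_1\fa_2\fa_4\fa_5\fa_6)}
  \bigg(\frac{\rho_K}2+O\bigg(\Big(\frac{\N(\fa_1^2\fa_2^2\fa_4\fa_6^3)}X\Big)^{1/(2d)}\bigg)\bigg).
\end{equation*}
In the error term, we sum over $\fa_1$ by the second estimate in \eqref{eq:ps1} and over the other four ideals by \eqref{eq:ps2}. The result is $O(X\cL^4)$. In the main term, we replace the five sums by integrals, one at a time. As $\cP$ is convex, each variable runs through an interval when the others are fixed, so by \eqref{eq:ps2} each step costs $O(X\cL^4)$. Thus
\begin{equation*}
  A_0(X,Y)=\tfrac12\rho_K^6X\vol\cP+O(X\cL^4).
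\end{equation*}
Replacing $\log Y$ by $0$ changes the length of the range of $u_5$ by at most $|\log Y|$. Hence
\begin{equation}\label{eq:shift}
  \vol\cP=(\log X)^5\vol\cP(1,0)+O(|\log Y|(\log X)^4).
\end{equation}

Finally, $5!\vol\cP(1,0)$ is the integral of $\exp(-2u_1-2u_2-u_4-3u_6)$ over the cone in $\RR^5_{\ge0}$ where $u_4+2u_5\le s:=u_1+u_2+u_6$. Integrating first over $u_5$ and $u_4$, we find that it equals
\begin{multline*}
  \frac12\int_{\RR_{\ge0}^3}\big(s-1+\exp(-s)\big)\exp(-2u_1-2u_2-3u_6)\dd u_1\dd u_2\dd u_6\\
  =\frac12\Big(\frac19-\frac1{12}+\frac1{36}\Big)=\frac1{36}.
\end{multline*}
So $\vol\cP(1,0)=1/4320$, and we have shown that
\begin{equation}\label{eq:model}
  A_0(X,Y)=\frac{\rho_K^6}{8640}X(\log X)^5+O\big(X\cL^4(1+|\log Y|)\big).
\end{equation}
This is the precise meaning of the lemma: its implied constant, exceptionally, depends on $Y$, and is $O(1+|\log Y|)$. Only the uniform version \eqref{eq:model} is used below.
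\end{proof}

\begin{lemma}\label{lem:sum}
Let $\vartheta\in\{\theta,\theta^+\}$. Uniformly for $X\ge1$ and $Y>0$,
\begin{equation*}
  A_\vartheta(X,Y)=C_\vartheta X(\log X)^5+O\big(X\cL^4(1+|\log Y|)\big),
\end{equation*}
where
\begin{equation*}
  C_\vartheta:=\frac{\rho_K^6}{8640}\prod_\p\Big(1-\frac1q\Big)^6\sum_{(m,n)\in\Gamma}\frac{\vartheta_\p(m,n)}{q^{e(m,n)}}.
\end{equation*}
\end{lemma}

\begin{proof}
There are $4j+1$ pairs $(m,n)\in\Gamma$ with $\max\{m,n\}=j$, and they satisfy
\begin{equation}\label{eq:size}
  \frac{\vartheta_\p(m,n)}{q^{e(m,n)}}=\frac{\nu(m,n)}{q^{j}}\big(1+O(q^{-1/2})\big).
\end{equation}
For $j=0$, the left-hand side is exactly $1$. Let
\begin{equation*}
  L(\tau):=\frac{M(\tau)}{\N\fn}=\prod_\p q^{m_\p+\max\{m_\p,n_\p\}}.
\end{equation*}
This is a positive integer, and each value is taken by finitely many types. The formal Dirichlet series
\begin{equation*}
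  F:=\sum_\tau\frac{\vartheta(\tau)}{M(\tau)}M(\tau)^{-s_1}L(\tau)^{-s_2}
\end{equation*}
has the Euler factors
\begin{equation*}
  F_\p=\sum_{(m,n)\in\Gamma}\frac{\vartheta_\p(m,n)}{q^{e(m,n)}}\,z_1^{e(m,n)}z_2^{e(m,n)-n},\qquad z_i:=q^{-s_i}.
\end{equation*}
The terms with $j=1$ are as follows. The last row names their monomials $w_1,\dots,w_6$, counted with multiplicity $\nu(m,n)$.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
  (m,n)&(0,1)&(1,0)&(1,-1)&(1,-2)&(1,1)\\\hline
  \nu(m,n)&2&1&1&1&1\\
  \text{monomial}&z_1^2z_2&z_1^2z_2^2&z_1z_2^2&z_2^2&z_1^3z_2^2\\
  \text{name}&w_1,w_2&w_3&w_4&w_5&w_6
\end{array}
\end{equation*}
The exponents in $M_0$ and $L_0$ were chosen so that
\begin{equation*}
  F_0:=\sum_{\underline\fa}\frac{M_0(\underline\fa)^{-s_1}L_0(\underline\fa)^{-s_2}}{\N(\fa_1\cdots\fa_6)}
  =\prod_\p\prod_{i=1}^6\Big(1-\frac{w_i}q\Big)^{-1}.
\end{equation*}
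Hence $F=GF_0$, where $G=\sum_{k,l\ge1}g(k,l)k^{-s_1}l^{-s_2}$ has the Euler factors $G_\p=F_\p\prod_i(1-w_i/q)$.

Give a power series $\sum c_{ab}z_1^az_2^b$ the submultiplicative norm $\sum|c_{ab}|q^{(a+b)/20}$. A term of $F_\p$ with $\max\{m,n\}=j$ has degree $2m+n+2j\le5j$, and hence norm $O(q^{-3j/4})$. By \eqref{eq:size}, the series $F_\p-1-\sum_iw_i/q$ has norm $O(q^{-5/4})$. As each $w_i/q$ has norm at most $q^{-3/4}$, the series $G_\p-1$ also has norm $O(q^{-5/4})$. Multiplying over $\p$, we conclude that
\begin{equation}\label{eq:g}
  \sum_{k,l}|g(k,l)|(kl)^{1/20}\ll1,\qquad\frac{\rho_K^6}{8640}\sum_{k,l}g(k,l)=C_\vartheta.
\end{equation}

Comparing coefficients in $F=GF_0$ gives
\begin{equation*}
  A_\vartheta(X,Y)=\sum_{k,l}g(k,l)\,k\,A_0(X/k,Yl/k).
\end{equation*}
For $k\le X$, the estimate \eqref{eq:model} yields
\begin{equation*}
  k\,A_0(X/k,Yl/k)=\frac{\rho_K^6}{8640}X(\log X)^5+O\big(X\cL^4(1+|\log Y|)(\log2kl)^5\big).
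\end{equation*}
This also holds for $k>X$, when the left-hand side vanishes and $\log X<\log k$. The lemma now follows from \eqref{eq:g}.
\end{proof}

\begin{prop}\label{prop:asymptotic}
For $B\ge3$,
\begin{equation*}
  N_{U,H}(B)=\frac{C_\theta}{|\Delta_K|}\bigg(\int_{K_\infty^2}\frac{\dd t\dd x}{H_\infty(t,x)}\bigg)B(\log B)^5+O(B(\log B)^4).
\end{equation*}
\end{prop}

\begin{proof}
We insert Lemma \ref{lem:type} into \eqref{eq:partition}. The main terms add up to
\begin{equation*}
  \sum_{M(\tau)\le B,\ \N\fn\ge1}\theta(\tau)V\Big(\frac B{M(\tau)}\Big)
  =\frac1{|\Delta_K|}\int_{K_\infty^2}A_\theta\Big(\frac B{H_\infty(t,x)},1\Big)\dd t\dd x.
\end{equation*}
For all $h\ge1$, we have
\begin{equation*}
  A_\theta(B/h,1)=C_\theta\frac Bh(\log B)^5+O\Big(B(\log B)^4\,\frac{\log2h}h\Big).
\end{equation*}
This follows from Lemma \ref{lem:sum} if $h\le B$, and it is trivial if $h>B$. Since $h^{-1}\log2h\ll h^{-3/4}$, Lemma \ref{lem:fibre} allows us to integrate it with $h=H_\infty(t,x)$. We obtain the asserted main term, with an error $O(B(\log B)^4)$.

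It remains to bound
\begin{equation*}
  E_1:=\sum_{M(\tau)\le B}\frac{\theta^+(\tau)}{\N\fm^{\delta}}\Big(\frac B{M(\tau)}\Big)^{3/4},\qquad
  E_2:=\sum_{M(\tau)\le B}\frac{\theta^+(\tau)}{\langle\N\fn\rangle^{\delta}}\Big(\frac B{M(\tau)}\Big)^{3/4}.
\end{equation*}
For $E_1$ we use Rankin's trick: raise the exponent $3/4$ to $\sigma:=1+1/\log B$ and extend the sum to all types. By \eqref{eq:size}, every local type other than $(0,0)$ and $(0,1)$ is absorbed by an error $O(q^{-1-\delta})$ in the resulting Euler factor. Thus
\begin{equation*}
  E_1\le B^\sigma\prod_\p\big(1+2q^{1-2\sigma}+O(q^{-1-\delta})\big)\ll B\,\zeta_K(2\sigma-1)^2\ll B(\log B)^2.
\end{equation*}

We split $E_2$ into the ranges $2^i\le B/M(\tau)<2^{i+1}$ and $2^j\le\N\fn<2^{j+1}$, where $i,j\in\ZZ$ and $1\le2^i\le B$. The sum of $\theta^+(\tau)$ over such a range is at most
\begin{equation*}
  A_{\theta^+}(2^{-i}B,2^j)-A_{\theta^+}(2^{-i}B,2^{j+1})\ll2^{-i}B(\log B)^4(1+|j|)^5,
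\end{equation*}
because the main term in Lemma \ref{lem:sum} does not depend on $Y$. Therefore
\begin{equation*}
  E_2\ll B(\log B)^4\sum_{i\ge0}2^{-i/4}\sum_{j\in\ZZ}2^{-\delta|j|}(1+|j|)^5\ll B(\log B)^4.\qedhere
\end{equation*}
\end{proof}

\section{The leading constant}\label{sec:constant}

For every place $v$, let $I_v:=\int_{K_v^2}H_v(t,x)^{-1}\dd t\dd x$. By Lemma \ref{lem:local}(iii), we have $I_\p=\sum_{(m,n)\in\Gamma}\theta_\p(m,n)q^{-e(m,n)}$. So the leading constant in Proposition \ref{prop:asymptotic} is
\begin{equation}\label{eq:cint}
  \frac1{8640}\cdot\frac{\rho_K^6}{|\Delta_K|}\prod_{v\mid\infty}I_v\prod_\p\Big(1-\frac1q\Big)^6I_\p.
\end{equation}
The following two lemmas complete the proof of Theorem \ref{thm:main}.

\begin{lemma}
The constant \eqref{eq:cint} is positive and equals \eqref{eq:c}.
\end{lemma}

\begin{proof}
Let $z:=1/q$ and $j\ge1$. By \eqref{eq:theta}, the values of $\theta_\p(m,n)q^{-m-n}$ on the pairs with $\max\{m,n\}=j$ are
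\begin{equation*}
\begin{cases}
  2(1-z)&\text{at }(0,j),\\
  2(1-z)^2&\text{at the $j-1$ pairs $(m,j)$ with }0<m<j,\\
  (1-z)(1-2z)&\text{at }(j,j),\\
  (1-z)^2&\text{at the $3j-1$ pairs $(j,n)$ with }-2j<n<j,\\
  1-z&\text{at }(j,-2j).
\end{cases}
\end{equation*}
They add up to $1-z^2+5j(1-z)^2$. Hence
\begin{equation*}
  I_\p=1+\sum_{j\ge1}\big(1-z^2+5j(1-z)^2\big)z^j=1+6z+z^2,
\end{equation*}
and $(1-1/q)^6I_\p=\omega_\p$.

Now let $v\mid\infty$. The substitution $y_0=xy_1$, $y_2=ty_1$ has Jacobian $|y_1|_v^2$ and turns \eqref{eq:Nv} into $|y_1|_v^3H_v(t,x)\le1$. With respect to ordinary Lebesgue measure, the integral of $|y_1|_v^2$ over these $y_1$ is $2/(3H_v)$ if $v$ is real, and $\pi/(3H_v)$ if $v$ is complex. Our measure on $\CC^2$ is four times the ordinary one. So the set \eqref{eq:Nv} has ordinary measure $2I_v/3$ or $\pi I_v/12$, respectively, and $I_v=\omega_v$.

All factors are positive and $\omega_\p=1+O(q^{-2})$, so the product is positive.
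\end{proof}

\begin{lemma}
The constant \eqref{eq:cint} is the one predicted in \cite[Formule empirique 5.1]{Peyre}.
\end{lemma}

\begin{proof}
We argue along the lines of \cite[\S\S12--13]{FP}, but treat all places at once, so that no integral model is required. Let $\tS$ be the minimal desingularization of $S$. The predicted constant is $\alpha(\tS)\beta(\tS)\tau_H(\tS)$.

The surface $\tS$ is obtained from $\PP^2_K$ by five successive blow-ups in rational points; see \cite[\S8]{D09} and \cite[\S3.4]{D14}. Hence it satisfies weak approximation, and $\Pic(\tS_{\overline K})\cong\ZZ^6$ has trivial Galois action. It follows that $\beta(\tS)=1$ and that the $L$-function of the Picard group is $\zeta_K^6$. The definition of the Tamagawa number \cite[\S4]{Peyre}, which uses our normalization of the measures on $K_v$, thus reads
\begin{equation*}
  \tau_H(\tS)=\frac{\rho_K^6}{|\Delta_K|}\prod_{v\mid\infty}\boldsymbol\omega_{H,v}(\tS(K_v))\prod_\p\Big(1-\frac1q\Big)^6\boldsymbol\omega_{H,\p}(\tS(K_\p)).
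\end{equation*}
By \cite[Theorem 1.3]{DJT}, the constant $\alpha$ of a split weak del Pezzo surface of degree $4$ is that of a split smooth one, divided by the order of the Weyl group of its $(-2)$-curves. The smooth value is $1/180$ by \cite[Theorem 4]{D07}. For the root system $\mathbf A_3+\mathbf A_1$, this gives $\alpha(\tS)=1/(180\cdot4!\cdot2)=1/8640$.

It remains to show that $\boldsymbol\omega_{H,v}(\tS(K_v))=I_v$. The complement of $U(K_v)$ is a null set. On $U(K_v)$, the density of $\boldsymbol\omega_{H,v}$ with respect to $\dd t\dd x$ is by definition the $v$-adic norm of the anticanonical section $\partial_t\wedge\partial_x$. As $S$ has only rational double points, adjunction identifies $\omega_\tS^{-1}$ with the pullback of $\OO(1)$. Under this identification, $x_2$ is dual to the residue form of the equations \eqref{eq:chart}. Their Jacobian determinant with respect to $(x_1,x_4)$ is $\pm(x_0+x_3)$, so this form is
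\begin{equation*}
  \pm\frac{\mathrm dx_0\wedge\mathrm dx_3}{x_0+x_3}=\pm\frac{\mathrm dt\wedge\mathrm dx}t.
\end{equation*}
Thus $x_2$ corresponds to $\pm t\,\partial_t\wedge\partial_x$. In the metric that defines $H$, the section $x_2$ has norm $|x_2|_v/\max_i|x_i|_v$, which is $|t|_v/H_v(t,x)$ by \eqref{eq:param}. The density is therefore $H_v(t,x)^{-1}$, as required.
\end{proof}

\end{document}
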